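\documentclass[reqno,fleqn]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Bisymplectic maps of bounded symmetric domains]{Bisymplectic maps of bounded symmetric domains: local rigidity and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

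\begin{abstract}
We classify the Sobolev maps, defined on a connected open subset of a bounded symmetric domain, that preserve both the flat and the hyperbolic symplectic form. We find exactly the domains for which a Liouville theorem holds, and the sharp regularity under which a globally defined map is radial up to a linear automorphism.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Omega\subset V$ be a circled bounded symmetric domain, with flat form $\omega_0$, hyperbolic form $\omega_-$ and group of linear automorphisms $K$. Di Scala and Loi \cite{DL} constructed a diffeomorphism $F:\Omega\to V$ that pulls $\omega_0$ back to $\omega_-$ and the Fubini--Study form back to $\omega_0$. The uniqueness of this duality map is governed by the solutions of
\begin{equation}\label{bis}
f^*\omega_0=\omega_0,\qquad f^*\omega_-=\omega_-.
\end{equation}
For $\Omega$ irreducible, Di Scala, Loi and Roos \cite[Theorem 4]{DLR} proved that the $C^\infty$ diffeomorphisms of $\Omega$ satisfying (\ref{bis}) are the maps $\kappa\circ\tau_u$. Here $\kappa\in K$, and $\tau_u$ is given in terms of the spectral decomposition by
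\begin{equation}\label{radial}
\tau_u\Big(\sum\lambda_je_j\Big)=\sum\lambda_ju(\lambda_j)e_j,
\end{equation}
where $u(t)\in S^1$ is a smooth function of $t^2$. They also treated the polydisc. The case of the ball was extended in \cite{DLZ} to germs at the origin and radial K\"ahler potentials. These results rest on the behaviour of $f$ at the origin.

Here we solve (\ref{bis}) on any connected open subset $U$ of any bounded symmetric domain. We assume only that $f\in W^{1,1}_\loc$ and that (\ref{bis}) holds almost everywhere. The map need not be injective or continuous, and the target may be any bounded symmetric domain of the same dimension. This target turns out to be isomorphic to $\Omega$, and $f$ splits along the irreducible factors. Call an irreducible domain \emph{flexible} if it is
\[
\text{a ball } I_{1,q}\ (q\ge2),\quad\text{a Lie ball } IV_q\ (q\ge3),\quad\text{or } I_{2,q}\ (q\ge3),
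\]
and \emph{rigid} otherwise. The rigid domains are the disc, the domains of rank at least $3$, the domain $II_5$ and the exceptional domain of dimension $16$. Our results are the following.

\begin{itemize}
\item If all factors of $\Omega$ are rigid, every solution on $U$ is the composition of a linear isomorphism with a map that rotates each $e_j$ by an angle depending locally on $\lambda_j$ alone (Theorem \ref{liouville}).
\item This fails, even for smooth maps, as soon as one factor is flexible. The additional solutions come from arbitrary symplectic maps of a projective space or a quadric (Theorem \ref{flexible}).
\item If $\Omega$ is irreducible of rank at least $2$, with off-diagonal Peirce multiplicity $a$, every solution on $\Omega$ that is continuous or of class $W^{1,a+1}_\loc$ has the form $\kappa\circ\tau_u$. The exponent $a+1$ is sharp for every such domain. For a ball of dimension at least $2$, differentiability at the origin suffices, but Lipschitz regularity does not (Theorem \ref{global}).
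\item The bisymplectomorphism group of an arbitrary bounded symmetric domain is the semidirect product of $K$ with the radial groups of the factors (Theorem \ref{group}).
\end{itemize}
The class $W^{1,1}_\loc$ cannot be enlarged to $BV$: two elements of $K$, glued along a real hyperplane, satisfy (\ref{bis}) almost everywhere.

From \cite{DLR} we take the polar coordinates and the observation that $df$ intertwines Bergman operators. Our main tool is a local Gleason theorem for Jordan frames. Frame functions go back to Gleason \cite{Gl}, and a local version of his theorem in Hilbert space is due to Montina and Wolf \cite{MW}. Liouville theorems for contact maps of flag manifolds were obtained in \cite{Ya,CDKR}, and with low regularity in \cite{Le,KMX}. The idea of letting the map act on a finite-dimensional space of infinitesimal automorphisms comes from \cite{Ya,CDKR,Le}. We let it act on Hamiltonians instead of vector fields, which is why $W^{1,1}$ is enough.

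Section \ref{S1} collects the facts we need on frames. In Section \ref{S2} we reduce (\ref{bis}) to a problem on the manifold of frames, and Section \ref{S3} deals with frame functions. The local theorems are proved in Section \ref{S4} and the global ones in Section \ref{S5}.

\section{Frames in Hermitian positive Jordan triples}\label{S1}

\subsection{Notations}
We use the conventions of \cite{DLR}; the Jordan theory can be found in \cite{Lo,Ro}. The space $V$ is a Hermitian positive Jordan triple of rank $r$, with operators $D,Q,B$, scalar product $(u\mid v)=\operatorname{tr}D(u,v)$ and norm $|\cdot|$. The domain $\Omega$ is the unit ball of the spectral norm $\|\cdot\|$, and $K$ is the automorphism group of the triple. The two forms are
\begin{equation}\label{forms}
\omega_0(u,v)=-\im(u\mid v),\qquad \omega_-(z)(u,v)=\omega_0(B(z,z)^{-1}u,v).
\end{equation}

A frame $e=(e_1,\dots,e_r)$ gives an orthogonal Peirce decomposition $V=\bigoplus_{0\le j\le k\le r}V_{jk}$, with $V_{00}=0$ and $V_{jj}=\C e_j$ for $j\geq1$. If $z=\sum\lambda_je_j$ with real $\lambda_j$, and $\lambda_0=0$, then $B(z,z)$ acts on $V_{jk}$ by $(1-\lambda_j^2)(1-\lambda_k^2)$. We have $(e_j\mid e_j)=2+\sum_{k\ne j}\dim V_{jk}$. Two elements $e_j,e_k$ lie in the same simple factor if and only if $V_{jk}\neq0$.

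If $V$ is simple, then $\dim V_{jk}=a$ and $\dim V_{0j}=b$ for $1\le j<k\leq r$, and $(r,a,b)$ determines $V$. In this case the identity component of $K$ is transitive on the manifold $\F$ of frames and on the manifold $M$ of minimal tripotents. With $g=(e_j\mid e_j)$, we have
\begin{equation}\label{dualnorm}
\|z\|=g^{-1}\max_{v\in M}|(z\mid v)|.
\end{equation}

\subsection{Polar coordinates}
Let $V$ be simple and $C=\{1>\lambda_1>\dots>\lambda_r>0\}$. The map $(\lambda,e)\mapsto\sum\lambda_je_j$ identifies $C\times\F$ with the set $\Omega_\reg$ of regular elements. The torus $T=(S^1)^r$ acts freely on $\F$ by rotating the $e_j$; let $R_1,\dots,R_r$ be its generators. By \cite[Proposition 1]{DLR},
\[
T_e\F=\bigoplus_j\R R_j\oplus\bigoplus_{0\le j<k\le r}E_{jk}.
\]
Here $E_{jk}\cong V_{jk}$ consists of the $r$-tuples with $k$-th entry $v\in V_{jk}$, with $j$-th entry $-Qv$ if $j\ge1$, and with all other entries zero. We have written $Q=Q(e_1+\dots+e_r)$, which is an antiunitary involution of $V_{jk}$ for $j\ge1$. The differential of the polar map is
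\begin{equation}\label{polar}
\partial_{\lambda_j}\mapsto e_j,\qquad R_j\mapsto\ii\lambda_je_j,\qquad E_{jk}\ni v\mapsto\lambda_kv-\lambda_jQv\in V_{jk}.
\end{equation}
Its Jacobian is therefore a constant multiple of
\begin{equation}\label{jac}
\prod_j\lambda_j^{2b+1}\prod_{1\le j<k\le r}(\lambda_j^2-\lambda_k^2)^a.
\end{equation}

For $1\le j<k$, let $V^+_{jk}$ be the real form of $V_{jk}$ fixed by $Q$, and $E_{jk}^+\subset E_{jk}$ the corresponding subspace. The differential (\ref{polar}) kills $R_r$ when $\lambda_r=0$, and kills $E^+_{jk}$ when $\lambda_j=\lambda_k$. So the semialgebraic set $\Omega\setminus\Omega_\reg$ has real codimension at least $2$, and it disconnects no open set. For reducible $\Omega$, we write $\Omega_\reg$ for the product of the regular sets of the factors; the same conclusion holds.

Put $\eta_j=\frac12\im(de_j\mid e_j)$ for $1\le j\le r$, and $\eta_0=-\sum_{j\ge1}\eta_j$. These $1$-forms on $\F$ vanish on all the $E_{kl}$, and $\eta_j(R_k)=\frac g2\delta_{jk}$ for $j\ge1$. For $l\ge1$, the form $d\eta_l$ is the pull-back of $\omega_0$ by $e\mapsto e_l$. Hence each $d\eta_l$ kills the $R_j$, makes the $E_{jk}$ mutually orthogonal, and satisfies
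\begin{equation}\label{deta}
d\eta_l|_{E_{jk}}=(\delta_{lk}-\delta_{lj})\,\theta_{jk}\qquad(0\le l\le r),
\end{equation}
where $\theta_{jk}$ is the restriction of $\omega_0$ to $V_{jk}\cong E_{jk}$. From (\ref{forms}) and (\ref{polar}) we get
\begin{equation}\label{polarforms}
\omega_0=d\sum_{j=1}^r\lambda_j^2\eta_j,\qquad
\omega_-=d\sum_{j=1}^r\frac{\lambda_j^2}{1-\lambda_j^2}\,\eta_j.
\end{equation}

\subsection{The flag manifold}\label{flag}
Still with $V$ simple, let $X=\F/T$. The $d\eta_j$ and the $E_{jk}$ descend to $2$-forms $\sigma_j$ and distributions $E_{jk}$ on $X$. By (\ref{deta}),
\begin{equation}\label{kernels}
E_{jk}=\bigcap_{l\in\{0,\dots,r\}\setminus\{j,k\}}\ker\sigma_l,
\end{equation}
and $\sum t_j\sigma_j$ is symplectic whenever $t_1>\dots>t_r>0$.

The Lie algebra of $K$ is $\fk=\ii\R\operatorname{id}\oplus\fk'$, where $\fk'$ is semisimple and acts irreducibly on $V$. Apart from the disc, $\fk'$ is simple except for $I_{p,q}$ with $2\le p\le q$, where it is $\mathfrak{su}(p)\oplus\mathfrak{su}(q)$. A negative multiple of the Killing form of $\operatorname{Aut}\Omega$ is an invariant scalar product on $\fk$ with
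\[
\langle\xi,\ii D(z,z)\rangle=\tfrac12\im(\xi z\mid z).
\]
Let $m_j:X\to\fk'$ be the traceless part of $\ii D(e_j,e_j)$, and $m_0=-\sum_{j\ge1}m_j$. For $\xi\in\fk'$ we have $\langle\xi,m_j\rangle=\eta_j(\xi)$, and so
\begin{equation}\label{moment}
d\langle\xi,m_j\rangle=-\iota_\xi\sigma_j,\qquad\ker dm_j=\ker\sigma_j.
\end{equation}

Fix a frame and let $\ii H_j$ be the value of $m_j$ there. Then $X$ is the simply connected flag manifold whose isotropy group is the centralizer of the $H_j$. The algebra $\fk_\C$ is spanned by the spaces $D(V_{jk},V_{pq})$, which vanish when $\{j,k\}\cap\{p,q\}=\emptyset$. It follows that
\begin{equation}\label{roots}
\fk'_\C=\mathfrak l\oplus\bigoplus_{j\ne k}\fg_{jk},\qquad
\ad H_l=0\text{ on }\mathfrak l,\qquad \ad H_l=\delta_{lj}-\delta_{lk}\text{ on }\fg_{jk},
\end{equation}
with all indices in $\{0,\dots,r\}$. By (\ref{kernels}) and (\ref{moment}), $E_{jk}$ corresponds to the real points of $\fg_{jk}\oplus\fg_{kj}$.

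\subsection{Sobolev maps}
We identify maps that agree almost everywhere, and we compute pull-backs pointwise. We use the following standard facts \cite{EG}. A $W^{1,1}_\loc$ map is absolutely continuous on almost every integral curve of a nonvanishing smooth vector field, and it is approximately differentiable almost everywhere. If its differential is invertible almost everywhere, then preimages of null sets are null, by the area formula. A closed semialgebraic set of codimension at least $2$ is removable for $W^{1,p}$. We never assume that pull-back by a Sobolev map commutes with $d$.

\section{Bisymplectic maps in polar coordinates}\label{S2}

\begin{definition}
Let $\Omega\subset V$ and $\Omega'\subset V'$ be bounded symmetric domains of the same dimension, and let $U\subset\Omega$ be open and nonempty. A map $f:U\to\Omega'$ is \emph{bisymplectic} if it is of class $W^{1,1}_\loc$ and, almost everywhere, pulls the flat and the hyperbolic form of $\Omega'$ back to those of $\Omega$.
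\end{definition}

\subsection{Spectral values}

\begin{lemma}\label{spectral}
Let $f:U\to\Omega'$ be bisymplectic. Then $V$ and $V'$ have the same rank $r$. For almost every $z$ there are frames $e,e'$ and numbers $\lambda_1>\dots>\lambda_r>0$ such that
\[
z=\sum\lambda_je_j,\quad f(z)=\sum\lambda_je_j',\quad df(z)V_{jk}=V'_{jk},\quad df(z)(\ii e_j)=\ii e'_j.
\]
\end{lemma}

\begin{proof}
Almost everywhere $df$ is invertible, and (\ref{forms}) gives, as in \cite{DLR},
\begin{equation}\label{intertwine}
B(f(z),f(z))\circ df(z)=df(z)\circ B(z,z).
\end{equation}
Write $z=\sum\lambda_je_j$ in a frame, with $\lambda_1\ge\dots\ge\lambda_r\ge0$, and put $y_j=-\log(1-\lambda_j^2)$, so that $y_0=0$. Call $z$ generic if $y_1,\dots,y_r$ are linearly independent over $\mathbb Q$. Nongeneric points form a null set, so for almost every $z$ both $z$ and $f(z)$ are generic.

At a generic point, the eigenspaces of $-\log B(z,z)$ are the nonzero $V_{jk}$, with distinct eigenvalues $y_j+y_k$. Let $\Sigma$ be the set formed by $0$ and these eigenvalues. The numbers $2y_1,\dots,2y_r$ are exactly the nonzero elements of $\Sigma$ that are not the midpoint of two distinct elements of $\Sigma$. Thus $\Sigma$ determines $r$ and the $\lambda_j$. Now (\ref{intertwine}) gives all the assertions except the last.

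In particular $\dim V_{jk}=\dim V'_{jk}$, so $(e_j\mid e_j)=(e'_j\mid e'_j)$. Near a generic point $\lambda_j$ is smooth, and $\omega_0(\cdot,\ii e_j)=(e_j\mid e_j)\,d\lambda_j$. Since $\lambda_j\circ f=\lambda_j$ almost everywhere, we have $d\lambda_j\circ df=d\lambda_j$ almost everywhere. As $df$ is symplectic, it maps $\ii e_j$ to $\ii e_j'$.
\end{proof}

\subsection{Reduction to irreducible domains}
Let $V=V^1\oplus\dots\oplus V^N$ be the decomposition into simple factors. We write accordingly $\Omega=\prod\Omega^\alpha$ and $z=(z^1,\dots,z^N)$.

\begin{proposition}\label{split}
Let $U$ be connected and $f:U\to\Omega'$ bisymplectic. There is a linear isomorphism $\kappa:\Omega\to\Omega'$ with the following property. On every product $U^1\times\dots\times U^N\subset U$ of connected open sets, $\kappa^{-1}\circ f$ is a product of bisymplectic maps $U^\alpha\to\Omega^\alpha$.
\end{proposition}

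\begin{proof}
By Lemma \ref{spectral}, for almost every $z$ the map $df(z)$ sends each $V^\alpha$ onto a simple factor of $V'$ with the same invariants $(r,a,b)$. It suffices to show that this factor does not depend on $z$. Indeed, we can then choose $\kappa$ so that $d(\kappa^{-1}f)$ preserves every $V^\alpha$.

Fix $\alpha$ and a factor $V'^\beta$. Let $\chi$ be the indicator function of the set where $df(z)V^\alpha=V'^\beta$, and let $\rho_t$ multiply $z^\alpha$ by $\exp(\ii t)$. By Lemma \ref{spectral}, almost everywhere,
\[
\chi(z)=1\iff\|f^\beta(z)\|=\|z^\alpha\|,\qquad df^\beta(z)(\ii z^\alpha)=\ii\chi(z)f^\beta(z).
\]
The second relation shows that $\|f^\beta\|$ is locally constant along almost every orbit of $\rho_t$. By the first, so is $\chi$. Hence, locally and for small $t>0$,
\[
f^\beta\circ\rho_t=\exp(\ii t\chi)f^\beta.
\]
On the connected set $U\cap\Omega_\reg$, the function $\|f^\beta(z)\|\ge\min_\gamma\|z^\gamma\|$ is locally bounded away from $0$. So $\exp(\ii t\chi)=(f^\beta\circ\rho_t\mid f^\beta)/|f^\beta|^2$ is locally of class $W^{1,1}$ there. It takes at most two values, so it is locally constant. Therefore $\chi$ is constant.
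\end{proof}

\subsection{The normal form}
In this subsection $V$ is simple.

\begin{definition}
Let $\cO\subset\F$ be open. A map $\Psi=(\Psi_1,\dots,\Psi_r):\cO\to\F$ of class $W^{1,1}_\loc$ is \emph{strict} if $\Psi^*\eta_j=\eta_j$ and $\Psi^*(d\eta_j)=d\eta_j$ almost everywhere, for all $j$.
\end{definition}

By (\ref{deta}), it is equivalent to ask that $d\Psi$ fix each $R_j$ and preserve each $E_{jk}$ together with $\theta_{jk}$. A strict map thus commutes locally with $T$. It locally covers a $W^{1,1}_\loc$ map $\psi$ of $X$ with $\psi^*\sigma_j=\sigma_j$ for all $j$.

For $\Psi$ strict, and locally absolutely continuous functions $u_j$ with values in $S^1$, we put
\[
\widehat\Psi\Big(\sum\lambda_je_j\Big)=\sum\lambda_j\Psi_j(e),\qquad
\tau_{u_1,\dots,u_r}\Big(\sum\lambda_je_j\Big)=\sum\lambda_ju_j(\lambda_j)e_j.
\]

\begin{proposition}\label{normal}
Let $C'\subset C$ be open and convex, and $\cO\subset\F$ open and connected. The bisymplectic maps $C'\times\cO\to\Omega$ are exactly the maps $\tau_{u_1,\dots,u_r}\circ\widehat\Psi$ with $\Psi:\cO\to\F$ strict. If the map is continuous, $\Psi$ may be taken continuous.
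\end{proposition}

\begin{proof}
Let $f$ be bisymplectic. By Lemma \ref{spectral}, $f(\lambda,e)=(\lambda,\Phi(\lambda,e))$ in polar coordinates, with $\Phi$ of class $W^{1,1}_\loc$. By the same lemma and (\ref{polar}), almost everywhere,
\[
d\Phi(E_{jk})=E_{jk},\qquad d\Phi(R_j)=R_j,\qquad d\Phi(\partial_{\lambda_j})\in\R R_j.
\]
Since $\omega_0=(\lambda_k^2-\lambda_j^2)\theta_{jk}$ on $E_{jk}$, the map $d\Phi$ also preserves $\theta_{jk}$. So $\Phi(\lambda,\cdot)$ is strict for almost every $\lambda$. Let $\Psi$ be one such slice.

The third relation says that $\partial_{\lambda_l}\Phi_j=0$ for $l\ne j$, and that $\partial_{\lambda_j}\Phi_j\in\ii\R\Phi_j$. As $C'$ is convex, we get $\Phi_j=u_j(\lambda_j,e)\Psi_j(e)$, where $u_j=(\Phi_j\mid\Psi_j)/g$ is of class $W^{1,1}_\loc$ with values in $S^1$. Then
\begin{equation}\label{gauge}
\Phi^*\eta_j=\Psi^*\eta_j+\tfrac g2\im(\bar u_j\,du_j).
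\end{equation}
On vectors tangent to $\cO$, both pull-backs equal $\eta_j$. So $u_j$ does not depend on $e$.

Conversely, let $\Phi_j=u_j(\lambda_j)\Psi_j(e)$ with $\Psi$ strict. By (\ref{gauge}), $d\lambda_j\wedge\Phi^*\eta_j=d\lambda_j\wedge\eta_j$. Also $\Phi^*(d\eta_j)=d\eta_j$, because $d\eta_j$ comes from $X$. Hence both forms in (\ref{polarforms}) are preserved.
\end{proof}

\section{Frame functions}\label{S3}

Let $V$ be simple of rank $r\ge2$. Let $\fs$ be a nonzero ideal of $\fk'$, and $S$ the corresponding connected subgroup. The manifold $X$ is the product of flag manifolds of the simple ideals of $\fk'$. Let $Y=S/L$ be the factor belonging to $\fs$. In this section $H_j$, $m_j$, $\sigma_j$, $\mathfrak l$ and $\fg_{jk}$ denote the components belonging to $\fs$, so that (\ref{moment}) and (\ref{roots}) hold on $Y$. We assume:

\begin{itemize}
\item[(H)] For each simple ideal $\mathfrak a$ of $\fs_\C$ there is a set $J\supset\{1,\dots,r\}$, with at least three elements, such that $\mathfrak a\cap\fg_{jk}\ne0$ if and only if $j,k\in J$.
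\end{itemize}

If $\fk'$ is simple, then $J=\{1,\dots,r\}$ when $b=0$ and $J=\{0,\dots,r\}$ when $b>0$. For $I_{p,q}$ with $p\le q$, we have $V=\C^p\otimes\C^q$, and $D(e_j,e_j)$ is the sum of the $j$-th diagonal matrix units of the two factors. So $J=\{1,\dots,p\}$ for $\mathfrak{su}(p)$, and $J=\{0,\dots,p\}$ for $\mathfrak{su}(q)$ if $q>p$. Consequently (H) holds in two situations:
\begin{itemize}
\item $\Omega$ is rigid of rank at least $2$, and $\fs=\fk'$;
\item $\Omega=I_{2,q}$ with $q\ge3$, and $\fs=\mathfrak{su}(q)$.
\end{itemize}

\begin{lemma}\label{bracket}
Under {\rm(H)}, $\fg_{jk}=\sum_{l\ne j,k}[\fg_{jl},\fg_{lk}]$ for all $j\ne k$.
\end{lemma}

\begin{proof}
We may assume that $\fs_\C$ is simple and that $j,k\in J$. The eigenvalues of $\ad(H_j+H_k)$ lie in $\{0,\pm1\}$. The sum $\mathfrak p$ of the eigenspaces for $\pm1$ is the sum of the spaces $\fg_{jl},\fg_{kl},\fg_{lj},\fg_{lk}$ with $l\ne j,k$. It is nonzero because $J$ has a third element. So the ideal $\mathfrak p+[\mathfrak p,\mathfrak p]$ is all of $\fs_\C$. Now take its component in $\fg_{jk}$.
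\end{proof}

The next statement is our local Gleason theorem.

\begin{proposition}\label{gleason}
Assume {\rm(H)}. Let $h_0,\dots,h_r$ be real $W^{1,1}_\loc$ functions on an open subset of $Y$. Suppose that $\sum h_j=0$, and that $dh_j$ vanishes on $\ker\sigma_j$ for each $j$. Then near each point there are $\xi\in\fs$ and constants $c_j$ such that $h_j=\langle\xi,m_j\rangle+c_j$ for all $j$.
\end{proposition}

\begin{proof}
Lift the $h_j$ to $S$, and let $\fs_\C$ act on distributions by left-invariant vector fields. The hypotheses give
\begin{equation}\label{frame}
xh_j=0\quad(x\in\fg_{kl},\ j\notin\{k,l\}),\qquad xh_j=-xh_k\quad(x\in\fg_{jk}).
\end{equation}
Fix $j\geq1$. We claim that
\begin{equation}\label{hess}
yxh_j=0\qquad(x\in\fg_{jk},\ y\in\fg_{jl}).
\end{equation}

Suppose first that $k\ne l$. Then $[x,y]=0$, since $2$ is not an eigenvalue of $\ad H_j$. So (\ref{frame}) gives $yxh_j=-yxh_k=-xyh_k=0$.

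Suppose now that $k=l$. By Lemma \ref{bracket} we may take $y=[y',y'']$, with $y'\in\fg_{jp}$, $y''\in\fg_{pk}$ and $p\ne j,k$. We have $y'xh_j=0$ by the first case. Also $[y'',x]=0$, since $-2$ is not an eigenvalue of $\ad H_k$. Hence $y''xh_j=xy''h_j=0$. This proves (\ref{hess}).

The map $m_j$ is a submersion of $Y$ onto the adjoint orbit $Y_j$ of $\ii H_j$. By (\ref{moment}), $h_j$ locally descends to $Y_j$. Since $\ad H_j$ has eigenvalues $0,\pm1$, the orbit $Y_j$ is a Hermitian symmetric space of compact type. Its K\"ahler form pulls back to $\sigma_j$, and for a suitable sign of the complex structure its holomorphic tangent space is $\bigoplus_k\fg_{jk}$.

On a symmetric space the Hessian of $h_j$ is $\frac12(xy+yx)h_j$, for $x,y$ in the tangent part of the Cartan decomposition. Thus (\ref{hess}) says that the Hessian of the real function $h_j$ has no part of type $(2,0)$ or $(0,2)$. The Hamiltonian vector field of $h_j$ is therefore holomorphic in the sense of distributions. So it is smooth, and it is a Killing field.

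A local Killing field of a simply connected analytic Riemannian manifold extends globally \cite{No}. Every Killing field of $Y_j$ comes from $\fs$ \cite[Chapter V, Theorem 4.1]{He}. Hence, locally, $h_j=\langle\xi_j,m_j\rangle+c_j$ with $\xi_j\in\fs$.

Finally let $1\le j<k\le r$ and $x\in\fg_{jk}$. Since $m_j(sL)=\Ad(s)\ii H_j$, we obtain from (\ref{frame})
\[
0=x(h_j+h_k)(s)=\ii\langle\xi_k-\xi_j,\Ad(s)x\rangle.
\]
This holds for $s$ in an open set, hence for all $s\in S$. So $\xi_k-\xi_j$ is orthogonal to the ideal generated by $\fg_{jk}$, which is $\fs_\C$ by (H). Thus $\xi_1=\dots=\xi_r$, and the formula for $h_0$ follows by summation.
\end{proof}

\begin{proposition}\label{auto}
Assume {\rm(H)}. Let $\psi$ be a $W^{1,1}_\loc$ map from an open subset of $Y$ to $Y$, with $\psi^*\sigma_j=\sigma_j$ almost everywhere for all $j$. Then near each point there is an automorphism $A$ of $\fs$ such that
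\begin{equation}\label{A}
\langle\xi,m_j\circ\psi\rangle=\langle A\xi,m_j\rangle\qquad(\xi\in\fs,\ 1\le j\le r).
\end{equation}
\end{proposition}

\begin{proof}
For $t_1>\dots>t_r>0$, the form $\sigma=\sum t_j\sigma_j$ is symplectic, with moment map $m=\sum t_jm_j$. So $d\psi$ is invertible almost everywhere, and it preserves each $\ker\sigma_j$. By (\ref{moment}), Proposition \ref{gleason} applies to $h_j=\langle\xi,m_j\circ\psi\rangle$. Letting $\xi$ run through a basis, we find locally linear maps $A:\fs\to\fs$ and $c_j:\fs\to\R$ with
\[
\langle\xi,m_j\circ\psi\rangle=\langle A\xi,m_j\rangle+c_j(\xi).
\]
Since $(m_1,\dots,m_r)$ is an embedding of $Y$, the map $\psi$ is smooth. It is then a local symplectomorphism of $\sigma$, and it preserves Poisson brackets. With $c=\sum t_jc_j$, this reads
\[
\langle A[\xi,\xi'],m\rangle+c([\xi,\xi'])=\langle[A\xi,A\xi'],m\rangle.
\]
By (H), $\fs$ acts effectively on $Y$. So $\langle\xi,m\rangle$ is constant on an open set only if $\xi=0$. It follows that $A$ is an injective homomorphism, and that $c$ vanishes on $[\fs,\fs]=\fs$. Varying the $t_j$ gives $c_j=0$.
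\end{proof}

\section{Local bisymplectic maps}\label{S4}

\subsection{Rigid domains}
We begin with a remark on uniqueness. Let $V$ be simple, and suppose that $\kappa\in K$ preserves the line $\C e_1$ for all $e$ in an open subset of $\F$. Then $\kappa$ is a scalar. Indeed, by analyticity every element of $M$ is an eigenvector of $\kappa$, and $M$ is connected and spans $V$.

\begin{proposition}\label{strict}
Let $\Omega$ be irreducible and rigid, and $\cO\subset\F$ open and connected. Every strict map $\Psi:\cO\to\F$ is the restriction of $\kappa\circ\zeta$, for some $\kappa\in K$ and $\zeta\in T$.
\end{proposition}

\begin{proof}
For the disc, $\F=S^1$ and $\Psi$ is a rotation. Assume $r\geq2$. The maps $\kappa\circ\zeta$ are analytic, so it is enough to argue locally. Apply Proposition \ref{auto}, with $\fs=\fk'$, to the map $\psi$ covered by $\Psi$.

The line $\C e_1$ is the top eigenspace of $D(e_1,e_1)$. Hence $M$ is the set of all vectors of norm $\sqrt g$ that are highest weight vectors for some Borel subalgebra of $\fk'_\C$. For $v\in M$, define $\mu(v)\in(\fk')^*$ by $\mu(v)(\xi)=g^{-1}\im(\xi v\mid v)$. Then $\mu(M)$ is the coadjoint orbit of the highest weight of $V$.

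The representation $\xi\mapsto A\xi$ of $\fk'$ on $V$ has the same set $M$ of highest weight vectors. The coadjoint orbit of its highest weight is $\{\mu(v)\circ A: v\in M\}$. By (\ref{A}), $\mu(\Psi_1(e))=\mu(e_1)\circ A$, so the two orbits coincide. The two irreducible representations are therefore equivalent: there is a unitary operator $\kappa$ with $A\xi=\kappa^{-1}\xi\kappa$. As $\kappa$ normalizes $\fk'$, it preserves $M$. By (\ref{dualnorm}), $\kappa\in K$.

Now (\ref{A}) says that $m_j\circ\psi=m_j\circ\kappa$. So $D(\Psi_j,\Psi_j)=D(\kappa e_j,\kappa e_j)$, and $\Psi_j(e)=\zeta_j(e)\kappa e_j$ with $|\zeta_j|=1$. By (\ref{gauge}), $d\zeta_j=0$.
\end{proof}

\begin{definition}
A \emph{twist} of an open set $U\subset\Omega$ is a $W^{1,1}_\loc$ map $U\to\Omega$ which, near each point of $U\cap\Omega_\reg$, is a product over the simple factors of maps of the form $\tau_{u_1,\dots,u_r}$.
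\end{definition}

Twists are bisymplectic, by Proposition \ref{normal}.

\begin{theorem}\label{liouville}
Let $\Omega$ be a bounded symmetric domain whose irreducible factors are all rigid, and let $U\subset\Omega$ be open and connected. The bisymplectic maps $U\to\Omega'$ are exactly the maps $\kappa\circ\tau$, where $\kappa:\Omega\to\Omega'$ is a linear isomorphism and $\tau$ is a twist of $U$. The isomorphism $\kappa$ is unique up to a unimodular scalar on each factor.
\end{theorem}

\begin{proof}
By Propositions \ref{split}, \ref{normal} and \ref{strict}, a bisymplectic map has this form near each point of $U\cap\Omega_\reg$. By the remark above, $\kappa$ is locally unique up to a unimodular scalar on each factor, and such scalars are twists. Since $U\cap\Omega_\reg$ is connected, a single $\kappa$ serves everywhere. The converse is clear.
\end{proof}

\subsection{Flexible domains}
For the ball $I_{1,q}$, the manifold $X$ is $\C P^{q-1}$. For the Lie ball $IV_q$, it is the quadric of dimension $q-2$, and $\sigma_2=-\sigma_1$. In both cases $\sigma_1$ is an invariant symplectic form.

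For $I_{2,q}$ with $q\geq3$, a frame consists of tensors $e_j=x_j\otimes y_j$, where $(x_1,x_2)$ and $(y_1,y_2)$ are orthonormal pairs in $\C^2$ and $\C^q$. Thus $X=\C P^1\times Y$, where $Y$ is the manifold of pairs of orthogonal lines in $\C^q$. The components of $\sigma_1$ and $\sigma_2$ on $\C P^1$ are opposite invariant area forms.

\begin{theorem}\label{flexible}
Let $\Omega$ be irreducible and flexible. Near a regular point, the bisymplectic maps into $\Omega$ are the maps $\tau_{u_1,\dots,u_r}\circ\widehat\Psi$ with $\Psi$ strict. The map $\psi$ covered by $\Psi$ is locally of the following kind:
\begin{enumerate}
\item for a ball or a Lie ball, a map preserving $\sigma_1$;
\item for $I_{2,q}$, a product $\psi'\times\psi''$, where $\psi'$ preserves the area form of $\C P^1$ and $\psi''$ is induced by an element of $U(q)$.
\end{enumerate}
Every smooth map $\psi$ of this kind, defined on a simply connected open subset of $X$, occurs. In particular, if a bounded symmetric domain has a flexible factor, then its regular set has smooth bisymplectic diffeomorphisms that are not of the form $\kappa\circ\tau$.
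\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{normal}, and (1) is clear.

For (2), write $\psi=(\psi',\psi'')$ on a product of connected open sets. The distributions $E_{01}$ and $E_{02}$ are tangent to $Y$ and are preserved by $d\psi$. So their smooth sections annihilate $\psi'$. The brackets of these sections then annihilate $\psi'$ in the sense of distributions. By Lemma \ref{bracket}, the sections and their brackets span $TY$. Hence $d\psi$ preserves $TY$. It then preserves the orthogonal $T\C P^1$ of $TY$ with respect to the symplectic form $2\sigma_1+\sigma_2$.

So $\psi$ is a product, and each factor preserves the corresponding components of the $\sigma_j$. Apply Proposition \ref{auto} to $\psi''$, with $\fs=\mathfrak{su}(q)$. The highest weight argument of Proposition \ref{strict}, with $\C^q$ in place of $V$, shows that $\psi''$ is induced by a unitary matrix.

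Conversely, a smooth $\psi$ as in (1) or (2) preserves all the $\sigma_j$. The forms $\frac2g\eta_j$ define a connection on the $T$-bundle $\F\to X$, and its pull-back by $\psi$ has the same curvature. Over a simply connected set, the two bundles with connection are isomorphic. Such an isomorphism is a strict map covering $\psi$.

For the last assertion, choose a diffeomorphism $\psi\ne\operatorname{id}$ of $X$, as in (1) or (2), that is the identity on some nonempty open set. Hamiltonian flows provide such maps. Take $\widehat\Psi$ on the flexible factor and the identity on the other factors. This map is a twist on some open set. If it were equal to $\kappa\circ\tau$, then $\kappa$ would be scalar on each factor, and $\psi$ would be the identity.
\end{proof}

\section{Global bisymplectic maps}\label{S5}

Until the last subsection, $\Omega$ is irreducible. By Proposition \ref{normal}, every bisymplectic map $f:\Omega\to\Omega$ can be written
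\begin{equation}\label{glob}
f=\tau_{u_1,\dots,u_r}\circ\widehat\Psi,\qquad u_j:(0,1)\to S^1,\quad\Psi:\F\to\F\text{ strict}.
\end{equation}
We have to decide when $\Psi$ is linear and the $u_j$ are equal.

\subsection{Radial maps}
We first estimate the differential of $\tau=\tau_{u_1,\dots,u_r}$. By (\ref{polar}), $d\tau$ preserves each Peirce space, and it is isometric on $V_{0j}$. For $1\le j<k$, its norms satisfy
\begin{equation}\label{dtau}
\begin{aligned}
&\lambda_j|u_j'(\lambda_j)|\le\big|d\tau|_{V_{jj}}\big|\le1+\lambda_j|u_j'(\lambda_j)|,\\
&\big|d\tau|_{V_{jk}}\big|\le1+\frac{\lambda_k|u_j(\lambda_j)-u_k(\lambda_k)|}{\lambda_j-\lambda_k}.
\end{aligned}
\end{equation}
For the second line, note that $w=\lambda_kv-\lambda_jQv$ is sent to $u_jw+\lambda_k(u_k-u_j)v$, and that $|w|\ge(\lambda_j-\lambda_k)|v|$.

When all the $u_j$ equal $u$, we recover the map $\tau_u$ of (\ref{radial}). It is obtained by functional calculus from the continuous odd function $tu(|t|)$. So it is a homeomorphism of $\Omega$, with inverse $\tau_{\bar u}$.

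\begin{proposition}\label{sobolev}
Let $u:(0,1)\to S^1$ be locally absolutely continuous and $1\le p<\infty$. Then $\tau_u\in W^{1,p}_\loc(\Omega)$ if and only if
\begin{equation}\label{cond}
\int_0^c|tu'(t)|^p\,t^{2b+1}\,dt<\infty\qquad\text{for all }c<1.
\end{equation}
In this case $\tau_u$ is bisymplectic.
\end{proposition}

\begin{proof}
For necessity, integrate $|\lambda_ru'(\lambda_r)|^p$ against (\ref{jac}) over $\lambda_r<c$, keeping the other $\lambda_j$ in disjoint compact subintervals of $(c,1)$.

For sufficiency, the terms on $V_{jj}$ in (\ref{dtau}) are controlled directly by (\ref{cond}). For the terms on $V_{jk}$, Jensen's inequality gives
\[
\Big(\frac{\lambda_k|u(\lambda_j)-u(\lambda_k)|}{\lambda_j-\lambda_k}\Big)^p\le\frac1{\lambda_j-\lambda_k}\int_{\lambda_k}^{\lambda_j}|tu'(t)|^p\,dt.
\]
The Jacobian (\ref{jac}) is at most a constant times $(\lambda_j-\lambda_k)\lambda_k^{2b+1}$, so these terms are integrable too. The singular set is removable, and Proposition \ref{normal} gives the last assertion.
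\end{proof}

\subsection{The walls}
The walls $\lambda_j=\lambda_{j+1}$ impose a compatibility condition on (\ref{glob}).

\begin{lemma}\label{wall}
Let $r\ge2$. Suppose that the map (\ref{glob}) is continuous or of class $W^{1,a+1}_\loc$ on $\Omega$. Let $1\le j<r$ and $k=j+1$. Then, for almost every $e\in\F$,
\begin{equation}\label{walleq}
u_j(t)\,d\Psi_j(w)+u_k(t)\,d\Psi_k(w)=0\qquad(0<t<1,\ w\in E^+_{jk}(e)).
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a smooth local unit section of $E^+_{jk}$. Since $d\Psi_l(w)=0$ for $l\ne j,k$, the derivative along $w$ of $\sum\lambda_lu_l(\lambda_l)\Psi_l$ is
\[
G(\lambda,e)=\lambda_ju_j(\lambda_j)\,d\Psi_j(w)+\lambda_ku_k(\lambda_k)\,d\Psi_k(w).
\]
This is continuous in $\lambda\in(0,1)^r$ for almost every $e$. Fix $\lambda^*\in(0,1)^r$ in the closure of $C$, with $\lambda^*_j=\lambda^*_k=t$ and no other coincidence. By continuity in $t$, it is enough to show that $G(\lambda^*,\cdot)=0$ almost everywhere.

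Suppose that $f$ is continuous. We may take $\Psi$ continuous, and then
\[
f\Big(\sum\lambda_l^*e_l\Big)=\sum\lambda_l^*u_l(\lambda_l^*)\Psi_l(e).
\]
By (\ref{polar}), the point $\sum\lambda^*_le_l$ is constant along the flow of $w$. So $G(\lambda^*,\cdot)=0$.

Suppose that $f\in W^{1,a+1}_\loc$. By (\ref{polar}), $|G|$ is at most a constant times $(\lambda_j-\lambda_k)|df|$. Near $\lambda^*$, the Jacobian (\ref{jac}) is comparable to $(\lambda_j-\lambda_k)^a$. Hence, for almost every $e$, the function
\[
\lambda\longmapsto\frac{|G(\lambda,e)|^{a+1}}{\lambda_j-\lambda_k}
\]
is integrable on $C$ near $\lambda^*$. This forces $G(\lambda^*,e)=0$.
\end{proof}

\begin{lemma}\label{ranktwo}
Let $\Omega$ be flexible of rank $2$. If $\Psi:\F\to\F$ is strict and $d\Psi$ preserves $E^+_{12}$ almost everywhere, then $\Psi$ is induced by an element of $K$.
\end{lemma}

\begin{proof}
Let $P:V_{12}(e)\to V_{12}(\Psi(e))$ be the real linear map induced by $d\Psi$ on $E_{12}$. Let $|\epsilon|=1$, and replace $e$ by $(\epsilon^2e_1,e_2)$. This leaves $P$ unchanged, because $\Psi$ commutes with $T$. On the other hand, it multiplies $Q$ by $\epsilon^2$ on $V_{12}$, and so replaces $V^+_{12}$ by $\epsilon V^+_{12}$. Therefore, almost everywhere,
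\[
P(\epsilon V_{12}^+(e))=\epsilon V^+_{12}(\Psi(e))\qquad\text{for }\epsilon=1,\ \ii,\ \exp(\ii\pi/4).
\]
The first two conditions give $P(x+\ii y)=P_1x+\ii P_2y$ for $x,y\in V_{12}^+$, where $P_1,P_2$ take values in $V^+_{12}$. The third gives $P_1=P_2$. So $P$ is complex linear and intertwines the operators $Q$. As it preserves $\theta_{12}$, it is unitary.

By (\ref{polar}), $d\widehat\Psi$ equals $P$ on $V_{12}$ and is unitary on $V_{11}$ and $V_{22}$. The spaces $V_{0j}$ vanish for a Lie ball. For $I_{2,q}$, the map $d\widehat\Psi$ is isometric on them by Theorem \ref{flexible}(2). Thus $d\widehat\Psi$ is almost everywhere a rotation of the Euclidean space $V$.

A Sobolev map with this property on a connected open set is an affine isometry \cite{Re}. So $\widehat\Psi$ is affine on $\Omega_\reg$. It is homogeneous and commutes with $\ii$, hence it is complex linear. It preserves spectral values, hence it belongs to $K$.
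\end{proof}

\subsection{Irreducible domains}

\begin{theorem}\label{global}
Let $\Omega$ be irreducible and $f:\Omega\to\Omega$ bisymplectic. Assume one of the following:
\begin{enumerate}
\item $r\ge2$, and $f$ is continuous or of class $W^{1,a+1}_\loc$;
\item $r=1$, and $\Omega$ is the disc or $f$ is differentiable at $0$.
\end{enumerate}
Then $f=\kappa\circ\tau_u$, where $\kappa\in K$ and $u:(0,1)\to S^1$ is locally absolutely continuous and satisfies (\ref{cond}) with $p=1$. All such maps are bisymplectic homeomorphisms.

The hypotheses are sharp in the following sense. If $r\ge2$, there is a bisymplectic map, of class $W^{1,p}$ for all $p<a+1$, that is not of this form. If $\Omega$ is a ball of dimension at least $2$, there is a bi-Lipschitz bisymplectic map, smooth away from $0$, that is not of this form.
\end{theorem}

\begin{proof}
Write $f$ as in (\ref{glob}).

Assume (1). If $\Omega$ is rigid, Proposition \ref{strict} gives $\Psi=\kappa\circ\zeta$. Absorbing $\zeta$ into the $u_j$, we may take $\Psi=\kappa$. If $\Omega$ is flexible, then $r=2$. Absorbing constants into $\Psi$, we may assume $u_1(\frac12)=u_2(\frac12)=1$. Then (\ref{walleq}) at $t=\frac12$ says that $d\Psi$ preserves $E^+_{12}$, and Lemma \ref{ranktwo} gives $\Psi=\kappa$ again.

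In both cases $d\Psi_j(w)=-d\Psi_{j+1}(w)\ne0$ for $0\ne w\in E^+_{j,j+1}$. So (\ref{walleq}) gives $u_j=u_{j+1}$ for all $j$. As $\kappa$ commutes with $\tau_u$, we get $f=\kappa\circ\tau_u$.

Assume (2). The disc is covered by Proposition \ref{strict}. In general $\F$ is a sphere and $f(\lambda e)=\lambda u(\lambda)\Psi(e)$ almost everywhere. Differentiability at $0$ gives $f(0)=0$. It also gives a sequence $\lambda_\nu\to0$ such that $u(\lambda_\nu)\Psi(e)\to df(0)e$ for almost every $e$. Passing to a subsequence, we get $\Psi=c\,df(0)$ with $|c|=1$. This real linear map preserves the norm and commutes with $\ii$, so it belongs to $K$.

The condition on $u$ and the converse follow from Proposition \ref{sobolev}.

For sharpness when $r\ge2$, take the involution
\[
\tau_{-1,1,\dots,1}:\ \sum\lambda_je_j\longmapsto-\lambda_1e_1+\lambda_2e_2+\dots+\lambda_re_r.
\]
By (\ref{dtau}), its differential has norm at most $1+2/(\lambda_1-\lambda_2)$. By (\ref{jac}), it belongs to $W^{1,p}(\Omega)$ for all $p<a+1$. It is a twist, hence bisymplectic. It violates (\ref{walleq}), so it has no continuous representative and is not of the form $\kappa\circ\tau_u$.

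For a ball, take a symplectomorphism $\psi$ of $\C P^{q-1}$ that is not induced by $U(q)$. By Theorem \ref{flexible}, it lifts to a strict diffeomorphism $\Psi$ of the sphere. The homogeneous map $\widehat\Psi$ has the required properties.
\end{proof}

\subsection{The general case}
Let $\mathcal R$ be the Abelian group of $C^\infty$ functions $w:[0,1)\to S^1$ with $w(0)=1$.

\begin{theorem}\label{group}
Let $\Omega=\Omega^1\times\dots\times\Omega^N$ be a bounded symmetric domain with irreducible factors $\Omega^\alpha$, and let $f:\Omega\to\Omega'$ be a continuous bisymplectic map. If some factor is a ball of dimension at least $2$, assume that $f$ is differentiable at $0$. Then
\[
f=\kappa\circ(\tau_{u^1}\times\dots\times\tau_{u^N}),
\]
where $\kappa:\Omega\to\Omega'$ is a linear isomorphism and each $u^\alpha$ is as in Theorem \ref{global}. In particular $f$ is a homeomorphism onto $\Omega'$.

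The $C^\infty$ bisymplectic maps $\Omega\to\Omega$ form a group isomorphic to $\mathcal R^N\rtimes K$. Here $K$ permutes the copies of $\mathcal R$ as it permutes the factors of $\Omega$.
\end{theorem}

\begin{proof}
The first part follows from Proposition \ref{split} and Theorem \ref{global}.

Let $f$ be smooth. Restricting $\tau_{u^\alpha}$ to the real line through a tripotent shows that $tu^\alpha(|t|)$ is smooth on $(-1,1)$. So $u^\alpha(|t|)$ extends to a smooth even function. By Whitney's theorem \cite{Wh}, $u^\alpha(t)=w^\alpha(t^2)$ with $w^\alpha$ smooth on $[0,1)$. Moving the scalars $w^\alpha(0)$ into $\kappa$, we get $w^\alpha\in\mathcal R$ and $\kappa=df(0)$. This makes the decomposition unique.

Conversely, each $w\in\mathcal R$ defines a smooth bisymplectomorphism of each factor, by \cite[Theorem 4]{DLR}. Finally, $\tau_u\circ\tau_v=\tau_{uv}$, and the maps $\tau_u$ commute with isomorphisms between simple factors. This gives the group structure.
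\end{proof}

\begin{thebibliography}{99}

\bibitem{CDKR} M. Cowling, F. De Mari, A. Kor\'anyi, H. M. Reimann, \emph{Contact and conformal maps in parabolic geometry. I}, Geom. Dedicata 111 (2005), 65--86.

\bibitem{DL} A. J. Di Scala, A. Loi, \emph{Symplectic duality of symmetric spaces}, Adv. Math. 217 (2008), 2336--2352.

\bibitem{DLR} A. J. Di Scala, A. Loi, G. Roos, \emph{The bisymplectomorphism group of a bounded symmetric domain}, Transform. Groups 13 (2008), 283--304; arXiv:0707.2125.

\bibitem{DLZ} A. J. Di Scala, A. Loi, F. Zuddas, \emph{Symplectic duality between complex domains}, arXiv:0803.3536.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{Gl} A. M. Gleason, \emph{Measures on the closed subspaces of a Hilbert space}, J. Math. Mech. 6 (1957), 885--893.

\bibitem{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

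\bibitem{KMX} B. Kleiner, S. M\"uller, X. Xie, \emph{Rigidity of flag manifolds}, arXiv:2201.01648.

\bibitem{Le} J. Lelmi, \emph{On the smoothness of $C^1$-contact maps in $C^\infty$-rigid Carnot groups}, arXiv:2006.06772.

\bibitem{Lo} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977.

\bibitem{MW} A. Montina, S. Wolf, \emph{Generalized Gleason theorem and finite amount of information for the context}, arXiv:2206.11830.

\bibitem{No} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.

\bibitem{Re} Yu. G. Reshetnyak, \emph{Liouville's conformal mapping theorem under minimal regularity hypotheses}, Sibirsk. Mat. Zh. 8 (1967), 835--840.

\bibitem{Ro} G. Roos, \emph{Jordan triple systems}, in: Analysis and geometry on complex homogeneous domains, Progr. Math. 185, Birkh\"auser, 2000.

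\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\bibitem{Ya} K. Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. 22 (1993), 413--494.

\end{thebibliography}
\end{document}
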